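\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\tinj}{t_{\mathrm{inj}}}
\newcommand{\unl}[1]{[\![#1]\!]}

\title{One Square Suffices: a Short Proof of the\\
Weak Positivstellensatz for Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lov\'asz and Szegedy proved that a linear inequality between
homomorphism densities is valid exactly when it is a limit of sums of
squares of labeled quantum graphs. In this note we prove their theorem
by an induction on edges and a count of non-injective maps. The
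argument gives more: after any positive constant is added, a valid
inequality becomes a single square, with an explicit number of labels.

As an application, we recover the description of consistent random
graph models by random graphons, on which the original proof was built.
\end{abstract}

\tableofcontents

\section{Introduction}

Lov\'asz and Szegedy \cite[Theorem 4.1]{LS} proved a weak
Positivstellensatz for graphs: a quantum graph $x$ is nonnegative if and
only if it can be approximated, in the $\ell_1$-norm of its
coefficients, by sums of squares in the graph algebras of \cite{FLS}.
Razborov \cite{Ra2} made a corresponding observation for flag algebras,
and Hatami and Norine \cite{HN} showed that the error cannot be removed.

In this note we give a short proof, which uses no theorem about graph
limits. We place $x$ on $n$ labeled nodes in all possible ways, average,
and add $\eps$. The result is a polynomial in the edges. For large $n$ it
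is nonnegative at all $0$-$1$ points, and so it has a square root.
Forgetting the labels exhibits $x+\eps$ as one square (see Lemma
\ref{LEM:ROOT} and Theorem \ref{THM:MAIN}).

The original proof first represents reflection positive graph parameters
by random graphons, and then uses a limit of semidefinite matrices and
duality of cones. Netzer and Thom \cite{NT} replaced the second part by a
separation theorem, and showed that $x+\eps$ is itself a sum of squares.
Their proof still quotes the representation theorem of \cite{LS}. We need
neither the representation nor any form of duality.

The closest earlier argument is a constructive one. It associates with
each graph $G$ on $n$ nodes its inclusion--exclusion quantum graph
$\widehat G$, checks that $\widehat G$ is idempotent, and shows that
$\sum_G t(x,G)\widehat G$ is close to $x$ once the labels are removed. We
recall such a proof from Lov\'asz's book \cite[Section 16.6]{Lo}, with an
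attribution to Schrijver; both the description and the attribution are
from memory. The chain rule of flag algebras \cite{Ra1} can be used in
the same way. Our proof is a shortening of this argument and rests on the
same fact, that most maps into a large set are injective. It dispenses
with the elements $\widehat G$, with M\"obius inversion, and with
expanding the approximant to estimate its coefficients. In their place it
uses the identity $e^2=e$ for one edge at a time, and its error is the
constant $\eps$ by construction.

Neither of the two ingredients is new. The count of non-injective maps is
in \cite{LS1}; Levin and Chandrasekaran \cite{LC} use the same comparison
to bound the infimum of $t(x,\cdot)$ within $O(1/n)$. That nonnegative
polynomials on the discrete cube are squares is folklore. For graph
algebras it is noted, with sums of squares, in \cite{NT}, and the relation
between flag algebras and the cube is studied in \cite{RST}.

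As an application, we reverse the logical order of \cite{LS} and deduce
its theorem on random graphons \cite[Theorem 3.2]{LS} from the
Positivstellensatz. This follows the classical passage from positive
polynomials to moment problems, and uses three standard facts about
graphons. The theorem is a form of the Aldous--Hoover theorem. Diaconis
and Janson \cite{DJ} proved it by weak convergence and moments, and for
this part we claim no gain in simplicity over their proof.

\section{Preliminaries}

\subsection{Homomorphism densities}

Graphs are simple, and finite unless called countable. We write
$[n]=\{1,\dots,n\}$. If $F$ has $k$ nodes and $G$ has $n\ge1$ nodes, then
$\hom(F,G)$ counts the maps $V(F)\to V(G)$ that send edges to edges, and
$t(F,G)=\hom(F,G)/n^k$. A \emph{graphon} is a symmetric measurable
function $W\colon[0,1]^2\to[0,1]$, and
\[
t(F,W)=\int_{[0,1]^{V(F)}}\ \prod_{ij\in E(F)}W(\xi_i,\xi_j)\,d\xi .
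\]
The adjacency matrix of $G$, read as a step function with $n$ equal
steps, is a graphon with the same densities as $G$.

\subsection{Labeled graphs and quantum graphs}

A \emph{quantum graph} is a finite formal sum $x=\sum_i\alpha_iF_i$ of
graphs with real coefficients. We identify graphs that are isomorphic up
to isolated nodes, and write $1$ for the edgeless graphs. (This
identification is also made in the proof in \cite{LS}. Without it the
theorem would fail for $K_1-K_0$.) After equal terms are collected, we put
$\|x\|_1=\sum_i|\alpha_i|$. Densities extend linearly to quantum graphs,
and $|t(x,W)|\le\|x\|_1$. We write $x\ge0$ if $t(x,W)\ge0$ for all
graphons $W$; in this case $t(x,G)\ge0$ for all graphs $G$ as well.

In a \emph{$k$-labeled graph}, $k$ distinct nodes carry the labels
$1,\dots,k$. Two such graphs are multiplied by gluing them along equally
labeled nodes and merging parallel edges. Their linear combinations, the
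\emph{$k$-labeled quantum graphs}, form a commutative algebra. Erasing the
labels of $y$ gives a quantum graph $\unl{y}$.

Let $\cA_n$ be the span of the \emph{flat} $n$-labeled graphs, that is,
of the graphs with node set $[n]$. Here the product of two graphs is their
union, and the unit $1$ is the edgeless graph. A pair $e$ of nodes also
stands for the graph whose only edge is $e$, so that $e^2=e$. For
$z=\sum_F\beta_FF\in\cA_n$ and a graph $G$ on $[n]$, the \emph{value} of
$z$ at $G$ is
\[
z(G)=\sum_{F\subseteq G}\beta_F .
\]
In other words, we substitute $1$ for the edges of $G$ and $0$ for the
other pairs. Clearly $(yz)(G)=y(G)z(G)$.

\section{The weak Positivstellensatz}

\subsection{A single square}

\begin{lemma}\label{LEM:ROOT}
If $z\in\cA_n$ and $z(G)\ge0$ for every graph $G$ on $[n]$, then $z=y^2$
for some $y\in\cA_n$.
\end{lemma}

\begin{proof}
We use induction on the number of pairs that occur as edges in $z$. If
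there are none, then $z$ is a nonnegative constant. Otherwise let $e$ be
one of them, and write $z=a+eb$, where $e$ occurs in neither $a$ nor $b$.
We have $a(G)=z(G-e)\ge0$ and $(a+b)(G)=z(G+e)\ge0$ for every $G$. By
induction, $a=u^2$ and $a+b=v^2$ with $u,v\in\cA_n$. Since $e^2=e$,
\[
\bigl((1-e)u+ev\bigr)^2=(1-e)a+e(a+b)=z. \qedhere
\]
\end{proof}

The equivalence of (a) and (c) below is the theorem of Lov\'asz and
Szegedy. Condition (b) is that of Netzer and Thom, with one square in
place of a sum.

\begin{theorem}\label{THM:MAIN}
For a quantum graph $x$, the following conditions are equivalent:

\smallskip
{\rm(a)} $x\ge0$;

\smallskip
{\rm(b)} for every $\eps>0$ there are $n\ge1$ and $y\in\cA_n$ with
$x+\eps=\unl{y^2}$;

\smallskip
{\rm(c)} for every $\eps>0$ there are $k\ge1$ and $k$-labeled quantum
graphs $y_1,\dots,y_m$ with $\|x-\unl{y_1^2+\dots+y_m^2}\|_1<\eps$.
\end{theorem}

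\begin{proof}
(a)$\Rightarrow$(b): Write $x=\sum_i\alpha_iF_i$ with equal terms
collected. Adding isolated nodes, we give all the $F_i$ the same node set
$[k]$. Let $N=n(n-1)\cdots(n-k+1)$ be the number of injections
$\phi\colon[k]\to[n]$. Since $N/n^k\to1$, we can fix $n\ge k$ with
\begin{equation}\label{EQ:N}
(n^k-N)\,\|x\|_1\le\eps N .
\end{equation}
Let $\phi(F_i)$ be the graph on $[n]$ whose edges are the images of the
edges of $F_i$, and put
\begin{equation}\label{EQ:Z}
z=\eps+\frac1N\sum_i\alpha_i\sum_{\phi\ \text{injective}}\phi(F_i)
\ \in\cA_n .
\end{equation}
Each $\phi(F_i)$ is a copy of $F_i$ with extra isolated nodes, so
$\unl{z}=x+\eps$.

The value of the inner sum at a graph $G$ on $[n]$ is the number of
injective homomorphisms from $F_i$ to $G$. This differs from
$\hom(F_i,G)=n^kt(F_i,G)$ by at most $n^k-N$, the number of non-injective
maps. Hence by (a) and \eqref{EQ:N},
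\[
Nz(G)\ \ge\ \eps N+n^k\,t(x,G)-(n^k-N)\,\|x\|_1\ \ge\ 0 .
\]
By Lemma \ref{LEM:ROOT}, $z$ is a square.

\smallskip
(b)$\Rightarrow$(c): Apply (b) with $\eps/2$.

\smallskip
(c)$\Rightarrow$(a): This is the routine direction. As
$|t(w,W)|\le\|w\|_1$ for every quantum graph $w$, it suffices to check
that $t(\unl{y^2},W)\ge0$ for every $k$-labeled $y$ and every graphon $W$.
Choose $\xi_1,\dots,\xi_k\in[0,1]$ uniformly and independently. Given
these, form a random graph $\mathbf H$ on $[k]$ by including the pairs
$ij$ independently, with probabilities $W(\xi_i,\xi_j)$. For a $k$-labeled
graph $F$, let $E_0$ be the set of its edges with both ends labeled, and
put
\[
X_F=\mathbf 1_{E_0\subseteq E(\mathbf H)}
\int\prod_{ij\in E(F)\setminus E_0}W(\xi_i,\xi_j)
\prod_{i\ \text{unlabeled}}d\xi_i .
\]
Then $X_{FF'}=X_FX_{F'}$ and $\E X_F=t(\unl{F},W)$. Extending $X$
linearly, we get $t(\unl{y^2},W)=\E(X_y^2)\ge0$.
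\end{proof}

\subsection{The number of labels}

A random map $[k]\to[n]$ identifies two given nodes with probability
$1/n$, so $N/n^k\ge1-\binom k2/n$. Thus \eqref{EQ:N} holds for every
$n\ge k$ with
\[
n\ge\binom k2\Bigl(1+\frac{\|x\|_1}{\eps}\Bigr).
\]

Among flat certificates, nothing is lost by using only one square, or by
putting the whole error into the constant term. This is the content of
the next proposition, which resembles a result of Lasserre \cite{La} for
polynomials. If $F$ has at most as many nodes as $G$, let $\tinj(F,G)$ be
the fraction of injections $V(F)\to V(G)$ that are homomorphisms. It is
not affected by the isolated nodes of $F$, and we extend it linearly.

\begin{prop}\label{PROP:BEST}
Let $x$ be a combination of graphs with at most $n$ nodes, and let
$\eps_n$ be the least $\eps\ge0$ such that $\tinj(x,G)+\eps\ge0$ for all
graphs $G$ on $[n]$. Then $x+\eps_n=\unl{y^2}$ for some $y\in\cA_n$, and
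$\|x-s\|_1\ge\eps_n$ for every $s=\unl{y_1^2+\dots+y_m^2}$ with
$y_1,\dots,y_m\in\cA_n$.
\end{prop}

\begin{proof}
The element $z$ in \eqref{EQ:Z} has the values $\eps+\tinj(x,G)$, so
Lemma \ref{LEM:ROOT} gives the first assertion. For $w\in\cA_n$, the
number $\tinj(\unl{w},G)$ is the average value of $w$ at the $n!$
relabelings of $G$. Hence $\tinj(s,G)\ge0$, and
$\|x-s\|_1\ge\tinj(s-x,G)\ge-\tinj(x,G)$ for every $G$ on $[n]$.
\end{proof}

For example, let $x$ be the path with two edges minus the matching with
two edges. Then $x\ge0$, because $t(x,W)$ is the variance of the degree
function of $W$. For even $n\ge4$, the graph $K_{n/2,n/2}$ gives
\[
\eps_n\ \ge\ \frac{n(n-2)}{4(n-1)(n-3)}-\frac{n}{4(n-1)}\ >\ \frac1{4n}.
\]
So for flat squares, the order $1/\eps$ for the number of labels cannot
be improved.

\section{Random graphons}

A \emph{graph parameter} $f$ assigns a real number to each isomorphism
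type of graphs. It is \emph{isolate-indifferent} if isolated nodes do not
affect it, and \emph{normalized} if $f(K_0)=f(K_1)=1$. Its \emph{M\"obius
transform} is $f^\dag(F)=\sum_{G\supseteq F}(-1)^{|E(G)\setminus
E(F)|}f(G)$, where $G$ runs over graphs on $V(F)$. By
inclusion--exclusion, $f^\dag$ is the only function on the graphs on $[n]$
that satisfies
\begin{equation}\label{EQ:MOB}
f(F)=\sum_{G\supseteq F}f^\dag(G)\qquad\text{for all $F$ on $[n]$.}
\end{equation}

A \emph{consistent random graph model} gives, for each $n$, the law of a
random graph $\bG_n$ on $[n]$, such that relabeling preserves this law and
$\bG_{n+1}$ induces it on $[n]$. The law of a random graph $\bG$ on
$\mathbb N$ is a \emph{consistent random countable graph model} if, for
each $n$, all ordered $n$-sets of nodes induce labeled graphs with the
same law.

Let $\cX$ be the metric space of graphons under the cut distance
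$\delta_\square$, with graphons at distance $0$ identified. A \emph{random
graphon model} is the law of a Borel random element $\bW$ of $\cX$. All we
need to know about $\cX$ is that it is compact \cite{LS2}, that each
function $t(F,\cdot)$ is continuous on it \cite{LS1}, and that these
functions separate its points \cite{BCLSV}.

\begin{theorem}[Lov\'asz and Szegedy \cite{LS}]\label{THM:RANDOM}
The equations
\[
f(F)=\Prob(F\subseteq\bG_n)=\Prob(F\subseteq\bG)=\E\,t(F,\bW)
\qquad(V(F)=[n])
\]
define bijections between the following classes of objects:

\smallskip
{\rm(a)} normalized, isolate-indifferent graph parameters $f$ with
$f^\dag\ge0$;

\smallskip
{\rm(b)} consistent random graph models;

\smallskip
{\rm(c)} consistent random countable graph models;

\smallskip
{\rm(d)} random graphon models.
\end{theorem}

\begin{proof}
(a)$\leftrightarrow$(b). Given $f$, equation \eqref{EQ:MOB} for the
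edgeless graph shows that $f^\dag$ is a probability distribution on the
graphs on $[n]$. It is the only one with $\Prob(F\subseteq\bG_n)=f(F)$ for
all $F$. A relabeled copy of $\bG_n$ satisfies the same equations, and so
does the restriction of $\bG_{n+1}$ to $[n]$. Hence the model is
consistent. Conversely, for a consistent model, $\Prob(F\subseteq\bG_n)$
is a normalized, isolate-indifferent graph parameter, and its M\"obius
transform is $\Prob(\bG_n=F)\ge0$.

\smallskip
(b)$\leftrightarrow$(c). By Kolmogorov's extension theorem, the laws of
the $\bG_n$ are the restrictions of a unique law on the graphs on
$\mathbb N$. This law is consistent, since any ordered $k$-subset of $[n]$
is moved to $(1,\dots,k)$ by a permutation of $[n]$. Restriction gives the
inverse map.

\smallskip
(d)$\to$(a). The parameter $f=\E\,t(\cdot,\bW)$ is normalized and
isolate-indifferent, and
\[
f^\dag(F)=\E\int\prod_{ij\in E(F)}\bW(\xi_i,\xi_j)
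\prod_{ij\notin E(F)}\bigl(1-\bW(\xi_i,\xi_j)\bigr)\,d\xi\ \ge\ 0 .
\]

\smallskip
(a)$\to$(d). Extend $f$ linearly to quantum graphs, and let $(\bG_n)$ be
its random graph model. For $y\in\cA_n$ we have
$f(\unl{y^2})=\E\bigl(y(\bG_n)^2\bigr)\ge0$. So by Theorem
\ref{THM:MAIN}(b), $x\ge0$ implies $f(x)\ge0$. Now let $x$ be arbitrary,
and apply this to $c\pm x$, where $c=\sup_W|t(x,W)|$. We get
\[
|f(x)|\le\sup_W|t(x,W)| .
\]
Thus $t(x,\cdot)\mapsto f(x)$ is a well-defined linear functional of norm
$1$, which sends $1$ to $1$. Its domain is a subalgebra of $C(\cX)$,
because densities multiply over disjoint unions. This subalgebra contains
the constants and separates points, so it is dense by the
Stone--Weierstrass theorem. The functional therefore has a unique
continuous extension to $C(\cX)$. By the Riesz representation theorem,
there is exactly one Borel probability measure on $\cX$ with
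$f(F)=\E\,t(F,\bW)$ for all $F$.
\end{proof}

\end{document}
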